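\documentclass[preprintnumbers,10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\textbf{Testing black hole equatorial reflection symmetry using photon ring echoes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring size of Sgr A* has been used to constrain Kerr-like black holes without equatorial reflection symmetry. The size, however, measures a single value of the deviation function, and a symmetric black hole can reproduce it. In this paper, we give a test that is necessary and sufficient for the symmetry. We consider separable Kerr-like metrics in which the polar deviation function and all radial functions are arbitrary. The time delays and the demagnifications between successive high-order images of a compact source alternate between two values. We show that the alternations of all sources lie on one curve, which is odd if and only if the spacetime is symmetric. The curve gives the odd part of the deviation function in closed form, with no knowledge of the mass, the spin, the distance, or the source positions. We also show that the shift between the upper and lower halves of the photon ring determines the deviation function on a whole polar cap, and decides the symmetry for an edge-on observer. In the one-parameter model, a single flare bounds the deviation parameter from both sides, whereas the face-on Sgr A* size bound excludes no regular black hole with one sign of this parameter. The new tests require echoes that have not yet been resolved.
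\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gravitational wave detections \cite{LIGO} and the images of M87* and Sgr A* taken by the Event Horizon Telescope (EHT) \cite{EHTM87,EHTSgr} have brought the vicinity of black hole horizons within reach of observation. In general relativity (GR), an isolated black hole is described by the Kerr metric, whose northern and southern hemispheres are mirror images. Parity-violating curvature corrections can break this $\mathbb{Z}_2$ symmetry once the black hole spins \cite{Cardoso,Cano}. Testing the symmetry is therefore a direct way of looking for physics beyond GR.

A theory-agnostic framework for this purpose was introduced by Chen \cite{Chen20}. It consists of Kerr-like metrics with separable geodesic equations, in which the asymmetry is carried by a deviation function $\tilde\epsilon(y)$ of $y\equiv\cos\theta$. Separability keeps the shadow critical curve vertically symmetric \cite{Cunha,Chen20}, but the size of the curve changes. In Ref.~\cite{Chen22}, this effect was used to place the first constraints on the model $\tilde\epsilon=\epsilon aMy$ from the Sgr A* images. Whether the photon rings of finite order are vertically asymmetric was left there as a question.

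Other signatures of this model include curved thin disks \cite{ChenYang}, their images and line profiles \cite{ChenPu}, and twisted thick tori \cite{CHT}. These are carried by the accretion flow and rely on a model of it. Photon rings of particular asymmetric solutions have been ray traced in Ref.~\cite{Staelens}. As stressed recently in Ref.~\cite{CHT}, a change of shadow size is not specific to reflection asymmetry, and it is a nontrivial task to find a feature that appears \textit{if and only if} the symmetry is broken.

High-order images are natural candidates, because the demagnification $\gamma$, the time delay $\tau$, and the rotation $\delta$ between them are fixed by the geometry \cite{Johnson,GL}. These critical parameters have been derived for broad separable families with radial deformations and a Kerrian polar sector \cite{Salehi,Walia,Yan1,Yan2}. Polar deformations of the critical curve were studied in Ref.~\cite{BenAchour}, and methods for measuring light echoes are being developed \cite{Wong,Zhou}. The usual critical parameters, however, average over a polar oscillation, so they are insensitive to the odd part of $\tilde\epsilon$ at first order.

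In this paper, we split each critical parameter into a northern and a southern part and solve the resulting inverse problem. We obtain a necessary and sufficient test of the symmetry, together with an explicit reconstruction of the odd part of $\tilde\epsilon$. Compared with Ref.~\cite{Chen22}, the deviation function is arbitrary rather than linear, the radial functions are arbitrary rather than Kerrian, and no prior on the mass-to-distance ratio is needed. Our lensing asymptotics extend those found for Kerr by Gralla and Lupsasca \cite{GL}, which already contain the dependence on the source latitude and on the side of the image. One of our inversions adapts the Herglotz--Wiechert method of seismology \cite{AkiRichards,Gerver}. To our knowledge, the symmetry tests and the reconstructions are new. We do not obtain a tighter numerical bound from present data.

The paper is organized as follows. Section~\ref{sec2} introduces the spacetimes. Section~\ref{sec3} treats the null geodesics and the northern and southern critical parameters. Section~\ref{sec4} determines what the Sgr A* ring size constrains and derives the new tests. We conclude in Section~\ref{sec5}.

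\section{Rotating black holes without $\mathbb{Z}_2$ symmetry}\label{sec2}

We start from the separable metric of Papadopoulos and Kokkotas \cite{PK}, with the polar functions chosen as in Ref.~\cite{Chen22}. In the coordinates $(t,r,y,\phi)$, it reads
\begin{align}
\Sigma g^{tt}&=\mathcal{A}_5+a^2-W\,, & \Sigma g^{t\phi}&=\mathcal{A}_4+a\,, & \Sigma g^{\phi\phi}&=\mathcal{A}_3+\frac{1}{1-y^2}\,,\nonumber\\
\Sigma g^{rr}&=\mathcal{A}_2\,, & \Sigma g^{yy}&=1-y^2\,, & \Sigma&=\mathcal{A}_1+W\,,\label{metric}
\end{align}
where
\begin{equation}
W(y)\equiv a^2y^2+\tilde\epsilon(y)\,.
\end{equation}
The deviation function is any smooth function on $[-1,1]$. The functions $\mathcal{A}_i(r)$ are smooth outside the horizon, where $\mathcal{A}_2$ and $\Sigma$ are positive, and they approach their Kerr forms at large $r$. Apart from the mild conditions on photon orbits stated in Section~\ref{sec3}, we leave them free. The metric is $\mathbb{Z}_2$ symmetric, i.e., invariant under $y\to-y$, precisely when $\tilde\epsilon$ is even.

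The model constrained in Ref.~\cite{Chen22}, which we call the \textit{linear model}, is the special case
\begin{equation}
\mathcal{A}_1=r^2\,,\quad \mathcal{A}_2=\Delta\,,\quad \mathcal{A}_3=-\frac{a^2}{\Delta}\,,\quad \mathcal{A}_4=-\frac{aX}{\Delta}\,,\quad \mathcal{A}_5=-\frac{X^2}{\Delta}\,,\quad \tilde\epsilon=qy\,,
\end{equation}
with $\Delta\equiv r^2-2Mr+a^2$, $X\equiv r^2+a^2$, and $q\equiv\epsilon aM$. We take $0<a<M$ and denote the horizon radius by $r_+$. The surface $\Sigma=0$ is a curvature singularity. It is hidden behind the horizon when \cite{ChenYang}
\begin{equation}
|q|<2Mr_+\,,\qquad\text{or equivalently}\qquad W>-r_+^2\ \text{ on }[-1,1]\,.\label{regular}
\end{equation}
We call such black holes regular.

\section{Null geodesic equations and photon rings}\label{sec3}

\subsection{Null geodesic equations}

We normalize the photon momentum as $p_t=-1$ and $p_\phi=\xi$, and define
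\begin{equation}
U(r,\xi)\equiv-\mathcal{A}_5-a^2+2\xi\left(\mathcal{A}_4+a\right)-\xi^2\mathcal{A}_3\,.
\end{equation}
The null condition separates with a constant $\Lambda$, which equals $\eta+\xi^2$ in the notation of Ref.~\cite{Chen22}. Let a dot denote the derivative with respect to the Mino time $\sigma$, for which $\Sigma\,\dd\sigma$ is the increment of the affine parameter. The geodesic equations are
\begin{align}
\dot r^2&=\mathcal{A}_2\left(U-\Lambda\right)\,, & \dot\theta^2&=\Lambda+W-\xi^2\csc^2\theta\,,\label{geo1}\\
\dot t&=U-\tfrac12\xi\,\partial_\xi U+W\,, & \dot\phi&=\xi\csc^2\theta-\tfrac12\partial_\xi U\,.\label{geo2}
\end{align}
A distant observer at inclination $\theta_0$, with $y_0\equiv\cos\theta_0$, receives the photon at the celestial coordinates $\alpha=-\xi/\sin\theta_0$ and $\beta=\dot\theta$. Thus $\alpha^2+\beta^2=\Lambda+W(y_0)$.

\subsection{Shadow critical curve}

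For the values of $\xi$ that we use, we assume that the photon region is qualitatively that of Kerr:
\begin{itemize}
\item[(i)] Outside the horizon, $U$ has a single critical point $r_p(\xi)$, which is a nondegenerate minimum with value $\Lambda_c(\xi)$.
\item[(ii)] $\Lambda_c+W>0$ on $[-1,1]$. For $\xi\neq0$, the function $(1-y^2)(\Lambda_c+W)$ has a single critical point in $(-1,1)$.
\item[(iii)] $\Lambda_c'(\xi)\le0$ for $\xi\ge0$. This fixes the sense of frame dragging and is used only in Section~\ref{sec4D}.
\end{itemize}
The spherical photon orbits have $r=r_p$ and $\Lambda=\Lambda_c$, and the critical curve is
\begin{equation}
\alpha^2+\beta^2=B(\xi)\equiv\Lambda_c(\xi)+W(y_0)\,.\label{curve}
\end{equation}
On these orbits, $\dot\theta^2=\Theta$ with
\begin{equation}
\Theta(\theta,\xi)\equiv\Lambda_c(\xi)+W(\cos\theta)-\xi^2\csc^2\theta\,.
\end{equation}
By (ii), the motion takes place between two turning points $\theta_N(\xi)\le\theta_S(\xi)$, which are simple zeros of $\Theta$ unless they coincide. For $\xi=0$, the poles play the role of turning points, and $\phi$ jumps by $\pi$ at each passage.

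Since $\partial_rU=0$ at $r_p$, we have $\partial_\xi U=\Lambda_c'=B'$ there. The radial instability rate $\kappa$ and the rates $\dot t$ and $\dot\phi$ on a spherical orbit are therefore
\begin{equation}
F_\gamma\equiv\kappa=\sqrt{\tfrac12\mathcal{A}_2\,\partial_r^2U}\,\Big|_{r_p}\,,\qquad F_\tau\equiv\Theta+\xi F_\delta\,,\qquad F_\delta\equiv\xi\csc^2\theta-\tfrac12B'\,,\label{rates}
\end{equation}
respectively. Note that the radial functions enter $F_\tau$ and $F_\delta$ only through the critical curve itself.

Conditions (i)--(iii) hold for every regular black hole of the linear model. There, $U=(X-a\xi)^2/\Delta+2a\xi-a^2$. For $\xi<2Mr_+/a$, the equation $\partial_rU=0$ reduces to $a\xi=X-2r\Delta/(r-M)$. The right-hand side equals $2Mr_+$ at the horizon and has derivative $-2[(r-M)^3+M(M^2-a^2)]/(r-M)^2<0$, which gives (i).\footnote{This range of $\xi$ covers the critical curve. As $\xi\to2Mr_+/a$, we have $\Lambda_c\to2r_+^2+a^2$. With $s\equiv2Mr_+/a^2>2$, Eqs.~\eqref{regular} and \eqref{curve} then give $-\beta^2/(2Mr_+)\ge s(1+y_0^2)+(1-y_0^2)/s-2-|y_0|\ge\frac12-|y_0|+\frac32y_0^2>0$, so the curve closes before this value is reached.} Substitution yields
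\begin{equation}
\Lambda_c=2r_p^2+a^2+\frac{4Mr_p\Delta(r_p)}{(r_p-M)^2}\,,\qquad \Lambda_c'=-2a\,\frac{r_p+M}{r_p-M}\,.\label{kerrLambda}
\end{equation}
The second relation gives (iii). The first one and Eq.~\eqref{regular} give $\Lambda_c+W>a^2$. The second derivative of $\ln[(1-y^2)(\Lambda_c+W)]$ is then at most $-2+2a^2/(\Lambda_c+W)<0$, which gives (ii).

\subsection{Northern and southern critical parameters}\label{sec3C}

We now derive the positions and arrival times of high-order images. Fix $\xi$, and label the offset of a ray from the critical curve by
\begin{equation}
d\equiv\Lambda-\Lambda_c(\xi)=\alpha^2+\beta^2-B(\xi)\,.
\end{equation}
Consider rays emitted from a circle $r=r_s\neq r_p$, $\theta=\theta_s$, with $\theta_s$ and $\theta_0$ between the turning points. For $\xi=0$, the observer may also be on the axis.

By (i), $\zeta\equiv\mathrm{sgn}(r-r_p)\sqrt{U-\Lambda_c}$ is a smooth radial coordinate. In terms of it,
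\begin{equation}
\dd\sigma=\frac{g(\zeta)\,|\dd\zeta|}{\sqrt{\zeta^2-d}}\,,\qquad g\equiv\frac{1}{\sqrt{\mathcal{A}_2}}\frac{\dd r}{\dd\zeta}\,,\qquad g(0)=\frac1\kappa\,.
\end{equation}
If $r_s>r_p$, a ray that lingers near $r_p$ has $d>0$ and turns at $\zeta=\sqrt d$. If $r_s<r_p$, it has $d<0$ and crosses $\zeta=0$. For a smooth function $H(r)$, write $Hg=H(r_p)/\kappa+\zeta h(\zeta)$ with $h$ smooth. The first term integrates to inverse hyperbolic functions. On a bounded range, the integral of the second term differs from its limit at $d=0$ by $\mathcal{O}(|d|^{1/2})$, because the integral of $\big||\zeta|/\sqrt{\zeta^2-d}-1\big|$ is of that order. In both cases, we get
\begin{equation}
\int H\,\dd\sigma=-\frac{H(r_p)}{\kappa}\ln|d|+C_H+\mathcal{O}\big(|d|^{1/2}\big)\,,\label{radial}
\end{equation}
where $C_H$ depends only on $\xi$ and $r_s$. For the radial functions in Eq.~\eqref{geo2} and for $H=1$, the distant part of the ray changes this only by a constant and a term $\mathcal{O}(d)$. In the travel time, a divergent term independent of $d$ is subtracted.

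The polar path from $\theta_s$ to $\theta_0$ is specified by the sign of $\beta$ and the number $j$ of turning points. Its Mino duration grows linearly with $j$. Since the turning points are simple, the polar integrals depend smoothly on $\Lambda$ and differ from their values at $d=0$ by $\mathcal{O}(j|d|)$. A ray exists when the polar duration equals the radial one, given by Eq.~\eqref{radial} with $H=1$. For large $j$, the intermediate value theorem provides a solution $d_j$. Every small solution is exponentially small in $j$, so $j|d_j|=\mathcal{O}(|d_j|^{1/2})$. Eliminating $\ln|d_j|$ from the integrals of Eq.~\eqref{geo2}, we find
\begin{equation}
-\ln|d_j|=C_\gamma+\int F_\gamma\,\dd\sigma\,,\qquad \Delta t_j=C_\tau+\int F_\tau\,\dd\sigma\,,\qquad \Delta\phi_j=C_\delta+\int F_\delta\,\dd\sigma\,,\label{images}
\end{equation}
up to errors $\mathcal{O}(|d_j|^{1/2})$. Here $\Delta t_j$ and $\Delta\phi_j$ are the travel time and the swept azimuth, and the integrals follow the given polar path on the spherical orbit. The constants do not depend on $j$ or on the sign of $\beta$.

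Differences of the quantities \eqref{images} are thus integrals over excursions from a polar angle $\vartheta$ to a turning point and back. For $Y=\gamma,\tau,\delta$, we define
\begin{equation}
Y_N(\xi,\vartheta)\equiv2\int_{\theta_N}^{\vartheta}\frac{F_Y\,\dd\theta}{\sqrt\Theta}\,,\qquad Y_S(\xi,\vartheta)\equiv2\int_{\vartheta}^{\theta_S}\frac{F_Y\,\dd\theta}{\sqrt\Theta}\,,\label{NS}
\end{equation}
with the jump $\pi$ added to $\delta_{N,S}$ when $\xi=0$. The mean $(Y_N+Y_S)/2$ is the usual critical parameter. It is unchanged under $\tilde\epsilon(y)\to\tilde\epsilon(-y)$, so a small odd function does not affect it at first order.

The separate parts appear in two ways in the limit of large $j$.
\begin{itemize}
\item[(a)] \textit{Successive echoes.} At a fixed sign of $\beta$, raising $j$ by one adds an excursion at the source end. The increments of the quantities \eqref{images} alternate between $Y_N(\xi,\theta_s)$ and $Y_S(\xi,\theta_s)$. The parity of $j$ tells which is which.
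\item[(b)] \textit{The two halves of the ring.} Adding a northern excursion at the observer end turns an image with $\beta<0$ into one with $\beta>0$ at the same $\alpha$. The increments are $Y_N(\xi,\theta_0)$, and they are $Y_S(\xi,\theta_0)$ for the opposite passage. These shifts are the same for every source.
\end{itemize}

\section{Results and tests of reflection symmetry}\label{sec4}

\subsection{What the Sgr A* ring size constrains}\label{sec4A}

Equation~\eqref{curve} contains the deviation function only through the number $\tilde\epsilon(y_0)$ \cite{Chen20}. Any even function with the same value at $y_0$ gives the same critical curve. No measurement of this curve, however precise, can establish that the symmetry is broken.

Within the linear model, the constraints of Ref.~\cite{Chen22} are tightest for face-on observers, and in that case they can be written in closed form. Set $M=1$. The orbit with $\xi=0$ has radius $r\in(1+\sqrt2,3)$, where $a^2=r^2(3-r)/(r+1)$. By Eq.~\eqref{kerrLambda}, the radius $b$ of the critical curve obeys
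\begin{equation}
b^2=b_K^2+qy_0\,,\qquad b_K^2=\frac{8r^3}{r^2-1}\le27\,,\qquad y_0=\pm1\,.
\end{equation}
The EHT bounds on the fractional deviation $b/\sqrt{27}-1$ are $-0.04^{+0.09}_{-0.10}$ with the Keck prior and $-0.08\pm0.09$ with the VLTI prior \cite{EHTVI}. They translate into
\begin{equation}
19.97\le b_K^2+qy_0\le29.77\quad\text{(Keck)}\,,\qquad 18.60\le b_K^2+qy_0\le27.54\quad\text{(VLTI)}\,.\label{EHT}
\end{equation}
Evaluating $\Delta$ at $r-1>1$ gives $(3-r)/(r+1)>0$, so $r_+<r-1$. Hence
\begin{equation}
b_K^2-2r_+>6r+2+\frac{8r}{r^2-1}>12+6\sqrt2>20.48\,,\label{floor}
\end{equation}
because the middle expression increases with $r$ on this interval. By Eq.~\eqref{regular}, every regular black hole with $qy_0\le0$ has $20.48<b^2\le27$ and satisfies both constraints \eqref{EHT}. The lower limits exclude only naked singularities. In particular, the face-on ring size gives no bound on $|\epsilon|$ beyond regularity.

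\subsection{The echo curve}\label{sec4B}

We return to the general metric \eqref{metric} and consider successive echoes with $\xi=0$. Define
\begin{equation}
n(\theta)\equiv\sqrt{\Lambda_c(0)+W(\cos\theta)}\,,\qquad I_\pm\equiv\int_0^\pi n^{\pm1}\,\dd\theta\,.
\end{equation}
Then $\Theta=F_\tau=n^2$, while $F_\gamma$ and $F_\delta$ are constants. For a source at $\theta_s$, Eq.~\eqref{NS} becomes
\begin{equation}
\tau_{N,S}=\tau(1\pm z)\,,\qquad \gamma_{N,S}=\kappa I_-(1\pm x)\,,\qquad \delta_{N,S}=\pi+\psi(1\pm x)\,,\label{split}
\end{equation}
where the upper signs refer to $N$, $\tau=I_+$ is the mean delay, $\psi\equiv-\Lambda_c'(0)I_-/2$, and
\begin{equation}
x=-1+\frac{2}{I_-}\int_0^{\theta_s}\frac{\dd\theta}{n}\,,\qquad z=-1+\frac{2}{I_+}\int_0^{\theta_s}n\,\dd\theta\,.\label{xz}
\end{equation}
The two \textit{alternations} $x$ and $z$ are ratios of observables:
\begin{equation}
x=\frac{\gamma_N-\gamma_S}{\gamma_N+\gamma_S}=\frac{\delta_N-\delta_S}{\delta_N+\delta_S-2\pi}\,,\qquad z=\frac{\tau_N-\tau_S}{\tau_N+\tau_S}\,.
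\end{equation}
The second form of $x$ requires $\psi\ne0$, which holds in the linear model by Eq.~\eqref{kerrLambda}.

An alternation by itself is not a sign of asymmetry, since a source off the equator produces one even in Kerr. The point is that the two alternations weight the meridian differently, with $1/n$ and $n$, so the unknown source position can be eliminated between them. Both increase from $-1$ to $1$ as $\theta_s$ runs from $0$ to $\pi$, and neither depends on $r_s$ or $\theta_0$. All sources therefore lie on one graph $z=f(x)$, which we call the \textit{echo curve}.

Differentiating Eq.~\eqref{xz}, we get
\begin{equation}
f'(x)=\frac{I_-}{I_+}\,n^2\,,\qquad \sqrt{f'(x)}\,\dd x=\frac{2\,\dd\theta}{\sqrt{I_+I_-}}\,.
\end{equation}
Integration of the second relation gives $L\equiv\int_{-1}^1\sqrt{f'}\,\dd x=2\pi/\sqrt{I_+I_-}$. Together with $I_+=\tau$, this fixes both constants, and we obtain
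\begin{equation}
\theta(x)=\frac{\pi}{L}\int_{-1}^x\sqrt{f'(x')}\,\dd x'\,,\qquad n\big(\theta(x)\big)=\frac{\tau L}{2\pi}\sqrt{f'(x)}\,.\label{inverse}
\end{equation}
The constant $\Lambda_c(0)$ and the term $a^2y^2$ cancel in the difference
\begin{equation}
\tilde\epsilon(\cos\theta)-\tilde\epsilon(-\cos\theta)=n^2(\theta)-n^2(\pi-\theta)\,.\label{odd}
\end{equation}
If $\tilde\epsilon$ is even, then $x$ and $z$ both change sign under $\theta_s\to\pi-\theta_s$, so $f$ is odd. Conversely, if $f$ is odd, then $f'$ is even. Equation~\eqref{inverse} then gives $\theta(-x)=\pi-\theta(x)$ and $n(\pi-\theta)=n(\theta)$, so $\tilde\epsilon$ is even. This proves our main result:

\begin{quote}
\textit{For arbitrary radial functions and any smooth deviation function satisfying (i) and (ii) at $\xi=0$, the spacetime is reflection symmetric if and only if its echo curve is odd. The echo curve and the mean delay determine the odd part of $\tilde\epsilon$ at all latitudes through Eqs.~\eqref{inverse} and \eqref{odd}.}
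\end{quote}

The mass, the spin, the distance, and the inclination do not appear in the inversion. The source latitudes are outputs of it. Sampling the whole curve does require sources at all latitudes, but we will see that one source already gives a test.

Let us explain how a point of the curve is read off. For a face-on observer, all rays have $\xi=0$ and $\delta_{N,S}$ are the steps in position angle. Three consecutive high-order echoes of a flash then give $x$ and $z$ from their position angles and arrival times alone. For an inclined observer, the relevant images lie on the line $\alpha=0$, where an axisymmetric flash gives $d_j$ and $\Delta t_j$ directly.

A compact spot orbiting with angular velocity $\Omega$ can also be used at any inclination. Its $j$-th image crosses $\alpha=0$ at the offset $d_j$, which gives $x$. The crossing time is $\Delta t_j-\Delta\phi_j/\Omega$ plus a constant, modulo the period. Once whole periods are counted, the lags are
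\begin{equation}
\tau(1\pm z)-\frac{\pi+\psi(1\pm x)}{\Omega}\,.
\end{equation}
The sum of two consecutive lags involves only $\tau$, $\psi$, and $\Omega$. Two spots with different periods thus fix $\tau$ and $\psi$, after which every spot gives its own $z$.

\subsection{Constraints from a single flare}\label{sec4C}

Let $n_*(\theta)\equiv n(\pi-\theta)$ and $\rho\equiv\max n/\min n$. Splitting the integrals in Eq.~\eqref{xz} at the equator gives
\begin{equation}
I_+z=\int_0^{\pi/2}(n-n_*)\,\dd\theta+2\int_{\pi/2}^{\theta_s}n\,\dd\theta\,,\qquad
I_-x=-\int_0^{\pi/2}\frac{n-n_*}{nn_*}\,\dd\theta+2\int_{\pi/2}^{\theta_s}\frac{\dd\theta}{n}\,.
\end{equation}
By the mean value theorem, $\int_{\pi/2}^{\theta_s}n\,\dd\theta=\bar n^2\int_{\pi/2}^{\theta_s}n^{-1}\dd\theta$ for some value $\bar n$ taken by $n$. We can therefore cancel the terms containing $\theta_s$ and obtain the exact identity
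\begin{equation}
z-kx=\frac1\tau\int_0^{\pi/2}\frac{\tilde\epsilon(\cos\theta)-\tilde\epsilon(-\cos\theta)}{n+n_*}\left(1+\frac{\bar n^2}{nn_*}\right)\dd\theta\,,\qquad k\equiv\frac{\bar n^2I_-}{I_+}\in[\rho^{-2},\rho^2]\,.\label{identity}
\end{equation}
In a symmetric spacetime, the right-hand side vanishes. \textit{A single flare whose two alternations have opposite signs, or for which exactly one of them vanishes, rules out every symmetric metric of the class.}

Suppose next that the odd part of $\tilde\epsilon$ is $qy$, with the even part and the radial functions still arbitrary. The numerator in Eq.~\eqref{identity} is then $2q\cos\theta$. Since $\tau/\pi$ lies between $\min n$ and $\max n$, the factor $(\tau/\pi)(1+\bar n^2/nn_*)/(n+n_*)$ lies between $\rho^{-3}$ and $\rho^3$. It follows that
\begin{equation}
q=c\,\frac{\tau^2}{2\pi}\,(z-kx)\,,\qquad \rho^{-3}\le c\le\rho^3\,.\label{q}
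\end{equation}
In particular, at $x=0$ the delay alternation has the sign of $q$, and it vanishes only if $q=0$.

In the linear model, $n^2=b_K^2-a^2+W$. For a regular black hole, Eq.~\eqref{regular} gives $|n^2-b_K^2|<2Mr_+$. With Eq.~\eqref{floor} and $r_+<2M$, we get $\rho^2<1+8/20.48<1.391$ and $\rho^3<1.641$. The Cauchy--Schwarz inequality also gives $\tau^2\le\pi\int_0^\pi n^2\dd\theta\le27\pi^2M^2$. Inserting these values into Eq.~\eqref{q}, we find
\begin{equation}
\frac{|\epsilon|a}{M}\le70\,\big(|z-x|+0.4\,|x|\big)\,.\label{bound}
\end{equation}
This holds for all spins, inclinations, and source positions. Unlike Eq.~\eqref{EHT}, it limits both signs of $\epsilon$ and involves no mass prior. For example, a flare found to have $|x|<5\times10^{-3}$ and $|z-x|<10^{-3}$ would give $|\epsilon|a/M<0.21$. Regularity alone allows values up to $2r_+/M>2$.

To see the size of the effect, we expand Eq.~\eqref{xz} to first order in $W/\Lambda_c$. This gives
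\begin{equation}
f(x)\simeq x+\frac{2\pi}{\tau^2}\cos\frac{\pi x}{2}\left(q-\frac{a^2}{2}\sin\frac{\pi x}{2}\right)\,,
\end{equation}
in which the spin contributes an odd term and the asymmetry an even one. At $x=0$, consecutive delays differ by $\tau_N-\tau_S\simeq4\pi q/\tau\approx0.8\,\epsilon a$. For $\epsilon a/M=1$, this is about $15$ seconds for Sgr A* and about $7$ hours for M87*. The mean delays are about $5$ minutes and $6$ days, respectively.

\subsection{Vertical asymmetry of the photon ring}\label{sec4D}

We now turn to the shifts $Y_{N,S}(\xi,\theta_0)$ between the two halves of the ring. They do not require a range of source latitudes, and $\gamma_{N,S}$ are present even in a time-averaged image. Let $0<\theta_0<\pi$, and follow the critical curve from $\xi=0$ to its prograde end $\xi_e$, where $\beta=0$. By (iii), $\partial_\xi\Theta<0$ for $\xi>0$. The turning points thus move continuously and strictly monotonically away from the poles, and at least one of them reaches $\theta_0$ at $\xi_e$. We label the poles so that $\theta_N(\xi_e)=\theta_0$.

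Let $u(\theta)$ be the inverse function of $\theta_N(\xi)$. Subtracting $\Theta(\theta,u(\theta))=0$ from $\Theta(\theta,\xi)$ gives, with $u=u(\theta)$,
\begin{equation}
\Theta=(u-\xi)\,m(\theta,\xi,u)\,,\qquad m(\theta,\xi,u)\equiv(u+\xi)\csc^2\theta-\int_0^1B'\big(\xi+s(u-\xi)\big)\,\dd s>0\,.
\end{equation}
The function $m$ is fixed by the inclination and the critical curve. So are $F_\delta=m(\theta,\xi,\xi)/2$ and $F_\tau=(u-\xi)m+\xi F_\delta$, regarded as functions of $(\theta,\xi,u)$. If $Y=\gamma$, we assume that $\kappa(\xi)$ is also known, as it is for Kerrian radial functions with given $M$ and $a$. In all three cases,
\begin{equation}
Y_N(\xi)=\int_{\theta_N(\xi)}^{\theta_0}\frac{P\big(\theta,\xi,u(\theta)\big)}{\sqrt{u(\theta)-\xi}}\,\dd\theta\,,\qquad P\equiv\frac{2F_Y}{\sqrt m}\,,
\end{equation}
where $P$ is a known function, smooth and positive for $0<\xi\le u\le\xi_e$.

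We take the Abel transform and exchange the order of integration, which is allowed because the integrand is positive:
\begin{equation}
T(v)\equiv\int_v^{\xi_e}\frac{Y_N(\xi)\,\dd\xi}{\sqrt{\xi-v}}=\int_{\theta_N(v)}^{\theta_0}Q\big(\theta,v,u(\theta)\big)\,\dd\theta\,,\qquad Q(\theta,v,u)\equiv\int_0^\pi P\Big(\theta,\,v+(u-v)\sin^2\frac\chi2,\,u\Big)\dd\chi\,.
\end{equation}
Writing $Q(\theta,v,u(\theta))=\pi P(\theta,v,v)+\int_v^{u(\theta)}\partial_uQ\,\dd u$ and exchanging the order once more, we arrive at
\begin{equation}
T(v)=\pi\int_{\theta_N(v)}^{\theta_0}P(\theta,v,v)\,\dd\theta+\int_v^{\xi_e}\dd u\int_{\theta_N(u)}^{\theta_0}\partial_uQ(\theta,v,u)\,\dd\theta\,.\label{volterra}
\end{equation}
This is a nonlinear Volterra equation for the unknown function $\theta_N$.

Consider a second spacetime, marked by hats, with the same $\theta_0$ and $P$ and with $\hat\theta_N(\xi_e)=\theta_0$. Fix $\xi_1\in(0,\xi_e)$. On the compact set where $\xi_1\le v\le u\le\xi_e$ and $\min\{\theta_N(\xi_1),\hat\theta_N(\xi_1)\}\le\theta\le\theta_0$, there are positive constants such that $\pi P\ge c_1$ and $|\partial_uQ|\le c_2$. Subtracting the two versions of Eq.~\eqref{volterra}, we find that $e\equiv|\theta_N-\hat\theta_N|$ satisfies
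\begin{equation}
c_1e(v)\le2\sqrt{\xi_e}\,\sup|Y_N-\hat Y_N|+c_2\int_v^{\xi_e}e(u)\,\dd u\,,
\end{equation}
with the supremum taken over $[\xi_1,\xi_e)$. Gr\"onwall's inequality then gives
\begin{equation}
|\theta_N-\hat\theta_N|\le\frac{2\sqrt{\xi_e}}{c_1}\exp\left(\frac{c_2\xi_e}{c_1}\right)\sup|Y_N-\hat Y_N|\qquad\text{on }[\xi_1,\xi_e]\,.\label{stability}
\end{equation}
The turning point is therefore determined uniquely and stably. The condition $\Theta=0$ finally yields
\begin{equation}
W\big(\cos\theta_N(\xi)\big)-W(y_0)=\xi^2\csc^2\theta_N(\xi)-B(\xi)\,.
\end{equation}
Since $\theta_N\to0$ as $\xi\to0$, we have shown the following:

\begin{quote}
\textit{Given the inclination and the critical curve, either $\tau_N$ or $\delta_N$ on $(0,\xi_e)$ determines $W-W(y_0)$ on the whole cap $0\le\theta\le\theta_0$, for arbitrary radial functions. The same holds for $\gamma_N$ when $\kappa$ is known. If $\tilde\epsilon$ is real analytic, any arc $[\xi_1,\xi_e)$ determines its odd part everywhere, by continuation.}
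\end{quote}

Analyticity cannot simply be dropped from the last statement. Let $h$ be a small odd function supported in $|y|<|y_0|$, and take Kerrian radial functions. Every visible spherical orbit crosses this whole band, so $\tilde\epsilon=h$ and $\tilde\epsilon=-h$ give the same critical curve and the same shifts. The echo curve does distinguish them.

For an edge-on observer there is no such band. An even $\tilde\epsilon$ clearly gives $Y_N=Y_S$. Conversely, suppose that $Y_N=Y_S$ on $(0,\xi_e)$ for one of the three parameters. If the two turning points were distinct at $\xi_e$, one shift would tend to zero there and the other to a positive limit. Hence both turning points reach $\pi/2$. We may then apply Eq.~\eqref{stability} to the spacetime and its mirror image, which share $B$ and $\kappa$ and have $\hat Y_N=Y_S=Y_N$. It follows that $W(y)=W(-y)$. Thus:

\begin{quote}
\textit{For an edge-on observer, arbitrary radial functions, and any smooth $\tilde\epsilon$, the spacetime is reflection symmetric if and only if $\gamma_N=\gamma_S$ along the prograde half of the ring. The same is true with $\tau$ or $\delta$ in place of $\gamma$.}
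\end{quote}

This answers, for high-order images, the question raised in Ref.~\cite{Chen22}. By Eq.~\eqref{images}, the values of $\ln|d_j|$ for a source circle form, on each half of the ring, a pattern with two points per period $\gamma_N+\gamma_S$. The two patterns are translates of each other by $\gamma_N$. They can coincide only if $\gamma_N=\gamma_S$, whatever the latitude of the source.

The effect is most pronounced near the end of the critical curve. If the turning point there is simple, we can linearize $\Theta$ about $\theta_0$ in Eq.~\eqref{NS} and obtain
\begin{equation}
\lim_{\xi\to\xi_e}\frac{\gamma_N}{|\beta|}=\frac{4\kappa}{2\alpha^2\cot\theta_0-\sin\theta_0\left[2a^2y_0+\tilde\epsilon'(y_0)\right]}\,.
\end{equation}
The ring size measures the value of $\tilde\epsilon$ at $y_0$, and this limit measures its slope. For an exactly edge-on observer of the linear model, the critical curve is identical to the Kerr one. Nevertheless, $\partial_\theta\Theta=-q$ at the equator, so one of the two excursions shrinks to zero. The ratio $(\gamma_N-\gamma_S)/(\gamma_N+\gamma_S)$ therefore tends to $\mathrm{sgn}\,q$ at the end of the curve for every $q\neq0$.

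\section{Conclusions}\label{sec5}

In this paper, we have considered separable Kerr-like black holes with arbitrary radial functions and an arbitrary polar deviation function. Their critical curve records one value of that function and cannot decide whether the spacetime is reflection symmetric. In the linear model, the face-on Sgr A* size bound is also one-sided.

High-order images do decide the question. The alternations of successive echoes trace out a curve that is odd exactly when the spacetime is symmetric, and Eq.~\eqref{inverse} inverts this curve explicitly. One flare gives the two-sided bound \eqref{bound}. Independently, the shifts between the two halves of the ring determine the deviation function on a polar cap, and give a necessary and sufficient test for edge-on observers. Within this class of metrics, these are features of the kind sought in Ref.~\cite{CHT}.

The results have three limitations. First, they assume the separable form \eqref{metric}, in which the conformal factor contains the same function $\tilde\epsilon$. An asymmetry confined to the conformal factor would be invisible to the paths of light rays. Second, the relation between images and critical parameters is asymptotic. Its error decreases exponentially with the image order, but it must be modeled for the first subring, which is the target of planned space interferometry \cite{BHEX}. Third, the echoes have not been resolved, so Eq.~\eqref{bound} states what a measurement would imply and is not yet an observational constraint. Including finite-order corrections and realistic emission is the natural next step.

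\end{document}
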